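\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vD}{\boldsymbol{D}}
\newcommand{\vT}{\boldsymbol{T}}
\newcommand{\vV}{\boldsymbol{V}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vY}{\boldsymbol{Y}}
\newcommand{\vZ}{\boldsymbol{Z}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vSigma}{\boldsymbol{\Sigma}}
\newcommand{\vOmega}{\boldsymbol{\Omega}}
\newcommand{\vnull}{\boldsymbol{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

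\begin{center}
{\LARGE Limit Laws for High-Dimensional Split-Plot Designs:\\[0.5ex]
A Short Proof by Random Pairing}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:}
Sattler and Pauly determined the null limit distributions of a standardized quadratic form in heteroscedastic split-plot designs, where the dimension and the number of groups may grow at any rate. We give a short, self-contained proof for the same statistic. If the subjects of each group are paired at random, the estimated mean and variance of the quadratic form turn out to be conditional expectations of a squared length and a squared inner product of independent normal vectors. One application of Jensen's inequality then controls both estimators, without counting index combinations and without trace inequalities. All limit laws follow from one application of dominated convergence. The same argument shows that the estimator used in the Pearson approximation is consistent without any condition relating the sample sizes to the number of groups.

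\section{Introduction}

Tests for high-dimensional mean vectors are often based on a quadratic form that is standardized by estimated traces. Under conditions on the covariance matrices such statistics are asymptotically normal, see e.g.\ \cite{BS,CQ}. Pauly, Ellenberger and Brunner \cite{PEB} showed for one group of repeated measures that standardized and weighted $\chi^2$ limits occur as well. Sattler and Pauly \cite{SP} extended this to $a$ heteroscedastic groups of $d$-dimensional observations, where $a$, $d$ or both may diverge. Their main result consists of three limit laws for the exactly standardized form \cite[Theorem~3.1]{SP} and the same three laws for the test statistic with estimated traces \cite[Theorem~3.2]{SP}. (We use the numbering of the arXiv version.)

For the first part, \cite{SP} refers to the proof in \cite{PEB}. Most of the work lies in the second part. There, three families of $U$-statistics are treated one after another by counting overlapping index combinations. Their variances are bounded through moment formulas for quadratic and bilinear forms and several trace inequalities, and the bounds are then combined over all pairs of groups. The later extension to unequal dimensions \cite{SP22} also proceeds by counting.

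In the present note the estimators are never analyzed group by group. We show that each of the two \emph{combined} estimators is the conditional expectation, given the data, of a simple function of one or two independent normal vectors. Each of these vectors has the null distribution of the vector whose squared length is the quadratic form itself. Consequently, the error in the estimated mean is bounded with no further calculation, and the error in the estimated variance needs only the fourth moment of a scalar normal variable.

The ingredients have the following origins. Pooled difference vectors, their cyclic products and random permutations within groups are used in \cite{SP} to build estimators of a third-order trace. The corresponding kernels of first and second order appear in \cite{SP22}. Writing a $U$-statistic as an average of means over disjoint blocks is due to Hoeffding \cite[Section~5]{Hoe}, and the step from there to a variance bound is the Rao--Blackwell argument. What we add is the identity in Lemma~\ref{lem:rep}, through which these tools apply to the original test statistic in one step. The limits with both a normal and a weighted $\chi^2$ component that appear below are known, see \cite{Sev,NP} for Gaussian quadratic forms and \cite{Sat,SP22,WX} for mean tests. We derive them by a standard characteristic function argument and use none of these results.

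Section~\ref{sec:model} fixes the model. Section~\ref{sec:stat} states the main result and the two lemmas behind it, and Section~\ref{sec:approx} draws the consequences for the Pearson approximation. The proofs are collected in the appendix. The proof of the main result is contained in Sections~\ref{app:basics} and~\ref{app:main}.

\section{Statistical Model and Hypotheses}\label{sec:model}

The observations are independent random vectors
\[
\vX_{i,j}\sim\mathcal N_d(\vmu_i,\vSigma_i),\qquad j=1,\dots,n_i,\quad i=1,\dots,a,
\]
with arbitrary positive definite $\vSigma_i$. Put $N=\sum_i n_i$, $n_{\min}=\min_i n_i\ge4$ and $\vmu=(\vmu_1^\top,\dots,\vmu_a^\top)^\top$. The null hypothesis is
\[
H_0(\vT):\vT\vmu=\vnull,\qquad \vT=\vT_W\otimes\vT_S\neq\vnull,
\]
where $\vT_W=(t_{ir})\in\R^{a\times a}$ and $\vT_S\in\R^{d\times d}$ are symmetric and idempotent. This covers the usual hypotheses of no group, time or interaction effect. All quantities, including $a$ and $d$, may depend on $N$.

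\section{The Test Statistic and its Asymptotics}\label{sec:stat}

In each of the three asymptotic frameworks of \cite{SP}, at least one of $a$ and $d$ diverges and
\begin{equation}\label{eq:frame}
n_{\min}\to\infty\qquad\text{as }N\to\infty.
\end{equation}
We assume only \eqref{eq:frame}. In particular, nothing is required of the ratios $n_i/N$.

Let $\overline\vX\in\R^{ad}$ be the stacked vector of group means, and set
\[
Q_N=N\,\overline\vX^\top\vT\,\overline\vX,\qquad
\vV_N=\bigoplus_{i=1}^a\frac N{n_i}\vSigma_i,\qquad
\vOmega=\vT\vV_N\vT .
\]
Denote the eigenvalues of $\vOmega$ by $\lambda_1\ge\lambda_2\ge\dots\ge0$, with $\lambda_s=0$ for $s>ad$, and write
\[
\nu_k=\tr(\vOmega^k)=\tr\big((\vT\vV_N)^k\big),\qquad \beta_s=\lambda_s/\sqrt{\nu_2}.
\]
Let $G\sim\mathcal N(0,1)$ and $\xi_1,\xi_2,\ldots\sim\chi_1^2$ be independent. For a nonincreasing sequence $b=(b_s)_s$ in $[0,1]$ with $\sum_sb_s^2\le1$ define
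\[
L_b=\Big(1-\sum_{s=1}^\infty b_s^2\Big)^{1/2}G+\sum_{s=1}^\infty b_s\frac{\xi_s-1}{\sqrt2}.
\]
The series converges in $L^2$, because the variables $(\xi_s-1)/\sqrt2$ are orthonormal.

Under $H_0(\vT)$, the form $Q_N$ is the squared length of $\sqrt N\,\vT\overline\vX\sim\mathcal N_{ad}(\vnull,\vOmega)$. Passing to an eigenbasis of $\vOmega$ shows that it is distributed as $\sum_s\lambda_s\xi_s$. It therefore has mean $\nu_1$ and variance $2\nu_2$, and
\begin{equation}\label{eq:Wtilde}
\widetilde W_N:=\frac{Q_N-\nu_1}{\sqrt{2\nu_2}}\ \stackrel{\mathcal D}{=}\ L_\beta .
\end{equation}

\begin{theorem}\label{thm:exact}
Suppose that $H_0(\vT)$ holds and that $\beta_s\to b_s$ for every $s\in\N$. Then $\widetilde W_N$ converges in distribution to $L_b$. In particular, the limit is
\begin{itemize}
\item[a)] standard normal if $\beta_1\to0$,
\item[b)] $(\chi_1^2-1)/\sqrt2$ if $\beta_1\to1$,
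\item[c)] $\sum_{s=1}^\infty b_s(\xi_s-1)/\sqrt2$ if $\beta_s\to b_s$ for all $s$ and $\sum_{s=1}^\infty b_s^2=1$.
\end{itemize}
\end{theorem}

\subsection{Trace Estimators and Random Pairing}

We first recall the estimators of \cite{SP}. For a pair $p=\{\ell_1,\ell_2\}$ of subjects in group $i$, with $\ell_1>\ell_2$, let $\vD_{i,p}=\vX_{i,\ell_1}-\vX_{i,\ell_2}$. With $\ave$ denoting the arithmetic mean over the indicated pairs, put
\begin{align*}
A_{i,1}&=\tfrac12\ave_{p}\ \vD_{i,p}^\top\vT_S\vD_{i,p},\\
A_{i,r,2}&=\tfrac14\ave_{p,q}\ (\vD_{i,p}^\top\vT_S\vD_{r,q})^2\qquad(i\ne r),\\
A_{i,3}&=\tfrac14\ave_{p\cap q=\emptyset}\ (\vD_{i,p}^\top\vT_S\vD_{i,q})^2 .
\end{align*}
The traces $\nu_1$ and $\nu_2$ are estimated by
\[
\widehat E=\sum_{i}\frac N{n_i}t_{ii}A_{i,1},\qquad
A_4=\sum_{i}\frac{N^2}{n_i^2}t_{ii}^2A_{i,3}+\sum_{i\ne r}\frac{N^2}{n_in_r}t_{ir}^2A_{i,r,2},
\]
and the test statistic is
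\[
W_N=\frac{Q_N-\widehat E}{\sqrt{2A_4}}\qquad(W_N:=0\text{ if }A_4=0).
\]

To analyze it we pair the subjects at random. Let $\pi_i$ be a uniformly distributed permutation of $\{1,\dots,n_i\}$, with $\pi_1,\dots,\pi_a$ independent of each other and of the $\sigma$-field $\F$ generated by the data. For $1\le j\le n_{\min}/2$ define
\[
\vY_{i,j}=\sqrt{\frac N{2n_i}}\,\big(\vX_{i,\pi_i(2j-1)}-\vX_{i,\pi_i(2j)}\big),\qquad
\vZ_j=\vT\,(\vY_{1,j}^\top,\dots,\vY_{a,j}^\top)^\top .
\]
For fixed permutations, the $\vY_{i,j}$ involve disjoint sets of observations and have distribution $\mathcal N_d(\vnull,\frac N{n_i}\vSigma_i)$. Hence, for any $\vmu$, conditionally on the permutations and therefore also unconditionally,
\begin{equation}\label{eq:iid}
\vZ_1,\vZ_2,\dots\ \text{ are i.i.d. }\ \mathcal N_{ad}(\vnull,\vOmega).
\end{equation}
For $k\le n_{\min}/2$ put
\[
h_k=\tr\big(\vZ_1\vZ_1^\top\cdots\vZ_k\vZ_k^\top\big),\qquad U_k=\E(h_k\mid\F).
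\]
Thus $h_1=\vZ_1^\top\vZ_1$ and $h_2=(\vZ_1^\top\vZ_2)^2$, and $U_k$ is the average of $h_k$ over all permutations.

\begin{lemma}\label{lem:rep}
It holds that $\widehat E=U_1$ and $A_4=U_2$.
\end{lemma}

\begin{lemma}\label{lem:var}
For any $\vmu$ we have $\E(U_k)=\nu_k$ and $\Var(U_k)\le\Var(h_k)/\lfloor n_{\min}/(2k)\rfloor$. In particular,
\begin{equation}\label{eq:bounds}
\E\bigg[\Big(\frac{\widehat E-\nu_1}{\sqrt{2\nu_2}}\Big)^2\bigg]\le\frac1{\lfloor n_{\min}/2\rfloor},\qquad
\E\bigg[\Big(\frac{A_4}{\nu_2}-1\Big)^2\bigg]\le\frac8{\lfloor n_{\min}/4\rfloor}.
\end{equation}
\end{lemma}

These bounds are free of $a$, $d$ and the covariance matrices. They yield the main result.

\begin{theorem}\label{thm:main}
Suppose that $H_0(\vT)$ and \eqref{eq:frame} hold. Then Theorem~\ref{thm:exact}, including a)--c), is valid with $W_N$ in place of $\widetilde W_N$.
\end{theorem}

\begin{remark}\label{rem:converse}
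The condition on the eigenvalues is also necessary: if $\widetilde W_N$ or $W_N$ converges in distribution under $H_0(\vT)$ and \eqref{eq:frame}, then every $\beta_s$ converges. Converses of this kind are stated in \cite{Sat,SP22}. A proof is given in Section~\ref{app:converse}.
\end{remark}

\section{The Pearson Approximation}\label{sec:approx}

Since the $\beta_s$ are unknown, \cite{SP} follows \cite{Zhang,PEB} and takes critical values from
\[
K_f=\frac{\chi_f^2-f}{\sqrt{2f}}\qquad\text{with}\qquad f=\frac1{\tau_P},\quad\tau_P=\frac{\nu_3^2}{\nu_2^3}.
\]
We read $K_{1/0}$ as a standard normal variable. The estimator $C_5$ of $\nu_3$ in \cite{SP} is the average of $h_3=(\vZ_1^\top\vZ_2)(\vZ_2^\top\vZ_3)(\vZ_3^\top\vZ_1)$ over all ordered choices of six distinct subjects in each group. So $C_5=U_3$ by definition. Its subsampling version $C_5^\star$ is the average of $h_3$ over $B$ independent random choices. Lemma~\ref{lem:var} therefore applies again.

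\begin{lemma}\label{lem:tau}
Let $\widehat\tau=C_5^2/A_4^3$, or let $\widehat\tau=C_5^{\star2}/A_4^3$ with $B\to\infty$. Under \eqref{eq:frame} we have $\widehat\tau-\tau_P\to0$ in probability.
\end{lemma}

\begin{theorem}\label{thm:pearson}
Suppose that $H_0(\vT)$ and \eqref{eq:frame} hold and that $\beta_1\to\gamma\in\{0,1\}$. Then $K_{1/\tau_P}$ and $K_{1/\widehat\tau}$ have the same limit distribution as $W_N$. For $\alpha\in(0,1)$, the probability that $W_N$ exceeds the $(1-\alpha)$-quantile of $K_f$, evaluated at $f=1/\widehat\tau$, tends to $\alpha$.
\end{theorem}

\begin{remark}
For $a\to\infty$, \cite[Lemma~4.1]{SP} imposes a growth condition linking $n_{\min}$ and $a$, and a further estimator $C_7$ is constructed there to avoid it. The condition arises from counting: when there are many groups, two choices of subjects typically overlap in at least one of them. Lemma~\ref{lem:tau} shows that it is not needed for $C_5$ and $C_5^\star$ either.
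\end{remark}

\section{Conclusion \& Outlook}

Random pairing turns a heteroscedastic, unbalanced design into one i.i.d.\ centred normal sample, and the trace estimators of \cite{SP} are conditional expectations of the simplest estimators for that sample. This explains why neither the dimension nor the number of groups enters the error bounds. The bounds do depend on the smallest group, so they give no consistency when some group sizes stay bounded. For equal covariance matrices that situation is treated in \cite{Sat}.

\appendix
\section{Appendix}

\subsection{Basics}\label{app:basics}

\begin{lemma}\label{lem:gauss}
It holds that $\E(h_k)=\nu_k$, $\Var(h_1)=2\nu_2$ and $\Var(h_2)\le8\nu_2^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:iid} the matrices $\vZ_j\vZ_j^\top$ are independent with mean $\vOmega$, so $\E(h_k)=\nu_k$. The variable $h_1$ has the null distribution of $Q_N$, whose variance is $2\nu_2$. Given $\vZ_1$, the product $\vZ_1^\top\vZ_2$ is centred normal with variance $\vZ_1^\top\vOmega\vZ_1$, and this variance is distributed as $\sum_s\lambda_s^2\xi_s$. Hence
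\[
\E(h_2^2)=3\,\E\Big[\Big(\sum_s\lambda_s^2\xi_s\Big)^2\Big]=3(\nu_2^2+2\nu_4)\le9\nu_2^2.\qedhere
\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:stat}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The characteristic function of $(\xi_1-1)/\sqrt2$ is $\exp(-u^2/2+g(u))$, where, with the principal logarithm,
\[
g(u)=\frac{u^2}2-\frac{\ii u}{\sqrt2}-\frac12\log(1-\ii\sqrt2\,u),\qquad
g'(u)=\frac{-\ii\sqrt2\,u^2}{1-\ii\sqrt2\,u}.
\]
From $g(0)=0$ and $|g'(u)|\le\sqrt2\,u^2$ we get $|g(u)|\le|u|^3$ for all $u\in\R$. By independence,
\begin{equation}\label{eq:cf}
\E\big(e^{\ii uL_b}\big)=\exp\Big(-\frac{u^2}2+\sum_{s=1}^\infty g(ub_s)\Big).
\end{equation}
Now let $\beta_s\to b_s$ for all $s$, so that $\sum_sb_s^2\le1$ by Fatou's lemma. The $\beta_s$ are ordered, hence $s\beta_s^2\le\sum_\ell\beta_\ell^2=1$ and
\[
|g(u\beta_s)|\le|u|^3s^{-3/2}.
\]
This bound is summable and does not depend on $N$. Dominated convergence gives $\sum_sg(u\beta_s)\to\sum_sg(ub_s)$, and the claim follows from \eqref{eq:Wtilde}, \eqref{eq:cf} and L\'evy's continuity theorem.

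In a) we have $b=0$, since $\beta_s\le\beta_1$. In b) we have $b=(1,0,0,\dots)$, since $\beta_s^2\le1-\beta_1^2$ for $s\ge2$. In c) the coefficient of $G$ vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Since $\vT^\top\vT=\vT_W\otimes\vT_S$,
\[
h_1=\sum_{i,r}t_{ir}\,\vY_{i,1}^\top\vT_S\vY_{r,1},\qquad
h_2=\sum_{i,r,i',r'}t_{ir}t_{i'r'}\,(\vY_{i,1}^\top\vT_S\vY_{r,2})(\vY_{i',1}^\top\vT_S\vY_{r',2}).
\]
Exchanging $\pi_i(2j-1)$ and $\pi_i(2j)$ preserves the distribution of the permutations, changes the sign of $\vY_{i,j}$ and leaves all other $\vY$'s unchanged. So every term in which some $\vY_{i,j}$ occurs exactly once has conditional mean zero given $\F$. This removes the terms with $i\ne r$ from $h_1$ and those with $(i,r)\ne(i',r')$ from $h_2$, leaving
\[
U_1=\sum_it_{ii}\,\E\big(\vY_{i,1}^\top\vT_S\vY_{i,1}\mid\F\big),\qquad
U_2=\sum_{i,r}t_{ir}^2\,\E\big((\vY_{i,1}^\top\vT_S\vY_{r,2})^2\mid\F\big).
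\]
The two pairs behind $\vY_{i,1}$ and $\vY_{r,2}$ are uniformly distributed over all choices if $i\ne r$, and over all disjoint choices if $i=r$. The order within a pair does not affect the remaining terms. Thus the conditional expectation in $U_1$ is $\frac N{n_i}A_{i,1}$, and the one in $U_2$ is $\frac{N^2}{n_in_r}A_{i,r,2}$ for $i\ne r$ and $\frac{N^2}{n_i^2}A_{i,3}$ for $i=r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $m=\lfloor n_{\min}/(2k)\rfloor$. Cut $\vZ_1,\dots,\vZ_{mk}$ into $m$ consecutive blocks of length $k$, evaluate $h_k$ on each block, and let $\overline h$ be the mean of the $m$ values. The permutations are uniform and independent, so all blocks have the same conditional distribution given $\F$. Hence $U_k=\E(\overline h\mid\F)$. Unconditionally the blocks are i.i.d.\ by \eqref{eq:iid}. Therefore $\E(U_k)=\E(h_k)$ and, by Jensen's inequality,
\[
\Var(U_k)\le\Var(\overline h)=\Var(h_k)/m .
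\]
The remaining statements follow by inserting Lemmas~\ref{lem:rep} and~\ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:frame} and \eqref{eq:bounds}, $(\widehat E-\nu_1)/\sqrt{2\nu_2}\to0$ and $A_4/\nu_2\to1$ in probability. On the event $\{A_4>0\}$, whose probability thus tends to one,
\[
W_N=\Big(\widetilde W_N-\frac{\widehat E-\nu_1}{\sqrt{2\nu_2}}\Big)\sqrt{\frac{\nu_2}{A_4}}.
\]
Theorem~\ref{thm:exact} and Slutsky's lemma finish the proof.
\end{proof}

\subsection{Proofs of Section~\ref{sec:approx}}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
Apply H\"older's inequality, condition on $\vZ_1$ as in Lemma~\ref{lem:gauss}, and use Jensen's inequality with the weights $\beta_s^2$. Since $\E(\xi_1^3)=\E(G^6)=15$, this gives
\[
\E(h_3^2)\le\E\big[(\vZ_1^\top\vZ_2)^6\big]=15\,\nu_2^3\,\E\Big[\Big(\sum_s\beta_s^2\xi_s\Big)^3\Big]\le225\,\nu_2^3 .
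\]
So $\E[(C_5-\nu_3)^2]\le225\,\nu_2^3/\lfloor n_{\min}/6\rfloor$ by Lemma~\ref{lem:var}. Given $\F$, the estimator $C_5^\star$ is the mean of $B$ i.i.d.\ copies of $h_3$ with expectation $C_5$, whence $\E[(C_5^\star-C_5)^2]\le225\,\nu_2^3/B$. Thus $C_5/\nu_2^{3/2}$ and $C_5^\star/\nu_2^{3/2}$ both equal $\sqrt{\tau_P}+o_P(1)$. Moreover, $\sqrt{\tau_P}=\sum_s\beta_s^3$ satisfies
\begin{equation}\label{eq:tau}
\beta_1^3\le\sqrt{\tau_P}\le\beta_1\le1 .
\end{equation}
Together with \eqref{eq:bounds} we obtain $\widehat\tau=(\sqrt{\tau_P}+o_P(1))^2(1+o_P(1))=\tau_P+o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pearson}]
By \eqref{eq:tau} and Lemma~\ref{lem:tau}, $\tau_P\to\gamma$ and $\widehat\tau\to\gamma$ in probability. By Theorem~\ref{thm:main}, $W_N$ converges in distribution to $K_{1/\gamma}$.

For $\tau>0$ the characteristic function of $K_{1/\tau}$ is $\exp(-u^2/2+g(u\sqrt\tau)/\tau)$, and $|g(u\sqrt\tau)/\tau|\le|u|^3\sqrt\tau$. So the law of $K_{1/\tau}$ is weakly continuous in $\tau\in[0,\infty)$. Each of these laws has a density that is positive on an interval and zero outside it. Hence its distribution function $F_\tau(x)$ and its $(1-\alpha)$-quantile $c(\tau)$ are continuous in $\tau$. It follows that $F_{\tau_P}(x)\to F_\gamma(x)$, and that $F_{\widehat\tau}(x)\to F_\gamma(x)$ and $c(\widehat\tau)\to c(\gamma)$ in probability. Finally, Slutsky's lemma gives $\PP(W_N>c(\widehat\tau))\to1-F_\gamma(c(\gamma))=\alpha$.
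\end{proof}

\subsection{On the necessity of the eigenvalue condition}\label{app:converse}

\begin{proof}[Proof of Remark~\ref{rem:converse}]
The sequences $\beta$ lie in the compact metrizable space $[0,1]^{\N}$, so it suffices to show that they have only one limit point. By Theorems~\ref{thm:exact} and~\ref{thm:main}, applied along subsequences, all limit points $b$ give the same law of $L_b$. For real $u$, formula \eqref{eq:cf} yields
\[
\big|\E(e^{\ii uL_b})\big|^{-4}=\exp\Big(2u^2\Big(1-\sum_sb_s^2\Big)\Big)\prod_s(1+2b_s^2u^2).
\]
The right-hand side is an entire function of $u$, and it is thus determined by this law. Its zeros, counted with multiplicity, are the points $\pm\ii/(\sqrt2\,b_s)$ with $b_s>0$. They determine the nonincreasing sequence $b$.
\end{proof}

\end{document}
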